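\documentclass[aps,prl,reprint,amsmath,amssymb]{revtex4-2}
\newcommand{\up}{\uparrow}
\newcommand{\dn}{\downarrow}
\newcommand{\av}[1]{\langle #1\rangle}
\begin{document}

\title{Exact Off-diagonal Dissipative Response and a Sharp Criterion for Spin-Charge Separation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Removing spin-$\dn$ atoms from an interacting Fermi gas changes the momentum distribution of the spin-$\up$ atoms. Tong, Chen and Chen found that, at zero temperature and to first order in the loss rate $\gamma$, this response crosses over from $t^3$ to $t$, and proposed the crossover as evidence of spin-charge separation. We obtain exact results without either restriction. For the Hubbard model in any dimension, we express the $t^3$ coefficient as an equal-time correlator. We prove that its Fermi-edge singularity is that of the momentum distribution times $-\frac23\gamma(\mu-\epsilon_{k_F})^2$. The cubic law therefore measures the anomalous dimension with no adjustable amplitude, but it also occurs without spin-charge separation. For the Luttinger liquid we solve the dynamics to all orders in the loss, at any temperature, and find the crossover in closed form. It contains a $t^2$ regime and up to four kinks, which give the velocities and anomalous dimensions separately. The late-time decay per lost atom defines a pure number $Q$. In the Hubbard range of Luttinger parameters, $Q\ge1$ if the two velocities differ and $Q<0.35$ if they coincide.
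\end{abstract}

\maketitle

In one dimension an interacting electron does not survive as a quasiparticle. Its charge and spin are carried by holons and spinons, which have their own velocities $u_{c,s}$ and anomalous dimensions $\eta_{c,s}$ \cite{LiebWu,Haldane,Giamarchi}. Cold-atom experiments have resolved the two velocities \cite{Vijayan,Senaratne}. The anomalous dimensions are harder to reach, because they are hidden in the shapes of spectral lines.

Dissipative response theory reads such exponents from the dynamics induced by weak loss \cite{Pan,Zhao}, and it has its own sum rules \cite{Yang}. Tong, Chen and Chen \cite{TCC} applied it to the Hubbard chain, removing spin-$\dn$ atoms and monitoring the spin-$\up$ atoms. By bosonization they found a response $\varkappa^st^3$ at short times and $\varkappa^lt$ at long times. Their calculation is of first order in the loss and at zero temperature. Its coefficients rest on a piecewise-linear approximation, and $\varkappa^s$ had to be rescaled by filling-dependent factors to match simulations. Exact solutions of open Luttinger liquids are known when the jump operators are linear in the boson fields \cite{Bacsi}, but the loss of a fermion is not of this type.

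In this Letter we go beyond these approximations. On the lattice we derive the cubic coefficient exactly and prove what it measures. In the Luttinger liquid we sum all orders in the loss and evaluate the whole crossover. Both results show that the $t^3$-to-$t$ law alone does not certify spin-charge separation, and the second supplies a quantity that does. All results are analytical. The proofs are completed in the Supplemental Material (SM) below.

\emph{Setup and exact cubic law} --- We take the Hubbard model on a periodic $d$-dimensional hypercubic lattice,
\begin{equation}
H=T+U\sum_i n_{i\up}n_{i\dn}-\mu N ,
\end{equation}
where $T$ is nearest-neighbor hopping with band $\epsilon_k=-2J\sum_{a=1}^d\cos k_a$. Under spin-$\dn$ loss, observables obey $\partial_t\av{X}_t=\av{i[H,X]+\mathcal DX}_t$ with
\begin{equation}\label{D}
\mathcal DX=\gamma\sum_m\big(2c^\dagger_{m\dn}Xc_{m\dn}-\{n_{m\dn},X\}\big).
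\end{equation}
The initial state is translation invariant and commutes with $H$. Its temperature and filling are arbitrary. We monitor $\mathcal W(r,t)=\av{c^\dagger_{r\up}c_{0\up}}_t$ for $r\neq0$. The part of $\delta\mathcal W=\mathcal W(r,t)-\mathcal W(r,0)$ that is linear in $\gamma$ is the response of Ref.~\cite{TCC}, with $r=2\ell$.

The dissipator acts simply on monomials. If $X$ is a normal-ordered product of $p$ creation and $p$ annihilation operators of spin $\dn$, times any even spin-$\up$ operator, then $\mathcal DX=-2p\gamma X$. Let a bar denote the average over translations. The operator $W=\overline{c^\dagger_{r\up}c_{0\up}}$ commutes with $T$, so
\begin{align}
Y&\equiv i[H,W]=iU\,\overline{(n_{r\dn}-n_{0\dn})c^\dagger_{r\up}c_{0\up}},\nonumber\\
i[H,Y]&=X_1+X_2,\nonumber\\
X_1&=i[T,Y]-U^2\,\overline{(n_{r\dn}+n_{0\dn})c^\dagger_{r\up}c_{0\up}},\nonumber\\
X_2&=2U^2\,\overline{n_{r\dn}n_{0\dn}c^\dagger_{r\up}c_{0\up}}.\label{chain}
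\end{align}
Here $Y$ and $X_1$ have $p=1$, and $X_2$ has $p=2$. Stationarity gives $\av{Y}_0=0$ and $\av{X_1}_0=-\av{X_2}_0$. The loss spoils the second cancellation because it damps $X_2$ twice as fast as $X_1$. Integrating the equations of motion (SM, Sec.~I) gives, for all $t\ge0$ and $\gamma>0$,
\begin{equation}\label{lattice}
\delta\mathcal W=-\frac{U^2\mathcal C(r)}{2\gamma^2}\,e^{-2\gamma t}\big(\sinh2\gamma t-2\gamma t\big)+\mathcal E ,
\end{equation}
where
\begin{align}
\mathcal C(r)&=\av{n_{r\dn}n_{0\dn}c^\dagger_{r\up}c_{0\up}}_0,\nonumber\\
|\mathcal E|&\le C_d\,\Omega^3(\Omega+\gamma)\min(t,\gamma^{-1})^4 .\label{E}
\end{align}
Here $\Omega=|J|+|U|$, and $C_d$ depends only on $d$. In particular the cubic coefficient is exactly
\begin{equation}\label{ks}
\varkappa^s(r)=-\tfrac23\gamma U^2\,\mathcal C(r).
\end{equation}
For $\gamma\gg\Omega$, Eq.~(\ref{lattice}) describes the entire evolution, which ends on the plateau $-U^2\mathcal C(r)/4\gamma^2+O(\Omega^3/\gamma^3)$.

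Nothing in this derivation is special to one dimension. For neighboring sites, the expansion in the inverse temperature $\beta$ at fixed $\mu$ gives $\mathcal C=\beta J/16+O(\beta^2)$. Hence $\varkappa^s\simeq-\gamma U^2\beta J/24$ is nonzero even in a hot three-dimensional gas.

\emph{Fermi edge of the response} --- We now pass to the infinite lattice, in a translation-invariant thermal or ground state of $H$. Let $n_k$ and $A_k(\omega)$ be the spin-$\up$ momentum distribution and spectral function, let $f$ be the Fermi function, and set $\xi_k=\epsilon_k-\mu$. As in the classic moment sum rules \cite{Harris}, we use $[c_{k\up},H]=\xi_kc_{k\up}+U\chi_k$, where $\chi_j=n_{j\dn}c_{j\up}$. Since $\mathcal C(r)=\av{\chi_r^\dagger\chi_0}$, the $t^3$ coefficient of $\delta n_k$ is
\begin{equation}\label{sumrule}
\varkappa^s(k)=\tfrac23\gamma\Big[U^2n_2-\!\int\! d\omega\,(\omega-\xi_k)^2f(\omega)A_k(\omega)\Big].
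\end{equation}
The double occupancy $n_2=\av{n_{0\up}n_{0\dn}}$ appears because the response vanishes at $r=0$.

The terms of Eq.~(\ref{sumrule}) that contain a factor $\omega$ are almost smooth in $k$. In Sec.~II of the SM we prove from the Lieb--Robinson bound that
\begin{align}
&\varkappa^s(k)=-\tfrac23\gamma\,(\epsilon_k-\mu)^2\,n_k+\gamma R(k),\nonumber\\
&|R(k)-R(k')|\le C\,|k-k'|\ln\big(2+|k-k'|^{-1}\big).\label{edge}
\end{align}
The constant $C$ depends on $J,U,\mu,d$ but not on temperature. No assumption is made about the phase of the system. Consequently, at any Fermi point where $|n_{k_F-q}-n_{k_F+q}|\gg|q|\ln(1/|q|)$,
\begin{equation}\label{ratio}
\lim_{q\to0}\frac{\varkappa^s(k_F-q)-\varkappa^s(k_F+q)}{n_{k_F-q}-n_{k_F+q}}
=-\tfrac23\gamma\,(\mu-\epsilon_{k_F})^2 .
\end{equation}

For the repulsive chain at filling $n<1$, Bethe ansatz and conformal field theory give an edge $|q|^{2(\eta_c+\eta_s)}$ with exponent at most $1/8$ \cite{Schulz}. Equation~(\ref{ratio}) then shows that $\varkappa^s$ has the same exponent whenever $\mu\ne\epsilon_{k_F}$. This justifies on the lattice the exponent measurement proposed in Ref.~\cite{TCC}. It also replaces the fitted amplitude by a thermodynamic quantity, known from the Lieb--Wu solution \cite{LiebWu}. The shift $\mu-\epsilon_{k_F}$ is $Un/2$ at weak coupling and tends to $2J[\cos(\pi n/2)-\cos\pi n]$ as $U\to\infty$.

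The same formula applies to the jump of $n_k$ in a Fermi liquid. The amplitude of the cubic law thus measures the interaction shift of the chemical potential, and we must look at later times for $u_c-u_s$.

\emph{Bosonization to all orders} --- We turn to the two-component Luttinger liquid,
\begin{equation}
H^{\rm B}=\sum_{a=c,s}\frac{u_a}{2\pi}\int dz\Big[K_a(\partial_z\theta_a)^2+\frac{(\partial_z\phi_a)^2}{K_a}\Big],
\end{equation}
and define
\begin{equation}
\eta_a=\frac{K_a+K_a^{-1}-2}{8},\qquad \bar\eta_a=\frac{K_a^{-1}-K_a}{8}.
\end{equation}
A fermion of chirality $\varsigma=\pm$ and spin $\sigma=\pm$ is $\psi_{\varsigma\sigma}=\sqrt{\rho_0}\,e^{i\varsigma k_Fz}V_{\varsigma\sigma}$. Here $V_{\varsigma\sigma}$ is a Klein factor times $e^{i\Phi_{\varsigma\sigma}}$, with $\Phi_{\varsigma\sigma}=[\theta_c-\varsigma\phi_c+\sigma(\theta_s-\varsigma\phi_s)]/\sqrt2$. With the short-distance cutoff $\alpha$ of Ref.~\cite{TCC}, $V_{\varsigma\sigma}$ is unitary. Uniform loss is diagonal in momentum and does not mix the chiralities, so the bosonized dissipator is
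\begin{equation}\label{DB}
\mathcal DX=\Gamma\sum_\varsigma\int dz\,\big[V^\dagger_{\varsigma\dn}(z)XV_{\varsigma\dn}(z)-X\big].
\end{equation}
The rate $\Gamma=2\gamma\rho_0$ counts losses per unit time, length and branch. The density of lost atoms is $n_{\rm lost}=2\Gamma t$.

Let $G(r,t)=\av{\psi^\dagger_{+\up}(r)\psi_{+\up}(0)}_t$, the Fourier transform of the part of $n_k$ near $+k_F$. Starting from equilibrium, $\mathcal W=2\,{\rm Re}\,G$. Write $X(\tau)$ for the operator $\psi^\dagger_{+\up}(r)\psi_{+\up}(0)$ evolved with $H^{\rm B}$ alone. It is the exponential of a linear form in the fields, so a jump only multiplies it by a phase (SM, Sec.~III):
\begin{align}
&V^\dagger_{\varsigma\dn}(z)X(\tau)V_{\varsigma\dn}(z)=e^{iD_\varsigma(z,\tau)}X(\tau),\label{kick}\\
&D_\varsigma(z,\tau)=\Theta_\varsigma(r-z,\tau)-\Theta_\varsigma(-z,\tau),\nonumber\\
&\Theta_\varsigma(z,\tau)=\frac1\pi\sum_{j=1}^4\Delta^\varsigma_j\tan^{-1}\frac{z-v_j\tau}{\alpha}.\label{Theta}
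\end{align}
Each lost atom launches four fronts, with velocities and phase steps
\begin{align}
v_j&=(-u_c,\,-u_s,\,u_s,\,u_c),\nonumber\\
\Delta^+_j&=\pi(-2\eta_c,\;2\eta_s,\;-1-2\eta_s,\;1+2\eta_c),\nonumber\\
\Delta^-_j&=2\pi(-\bar\eta_c,\;\bar\eta_s,\;-\bar\eta_s,\;\bar\eta_c).\label{steps}
\end{align}
Therefore $\mathcal DX(\tau)=\Gamma\dot{\mathcal I}(r,\tau)X(\tau)$, where
\begin{equation}\label{I}
\mathcal I(r,t)=\int_0^td\tau\sum_\varsigma\int dz\,\big[e^{iD_\varsigma(z,\tau)}-1\big].
\end{equation}
The equation $\partial_s\av{X(t-s)}_s=\Gamma\dot{\mathcal I}(r,t-s)\av{X(t-s)}_s$ now closes. For every stationary initial state its solution is
\begin{equation}\label{exp}
G(r,t)=G(r,0)\,e^{\Gamma\mathcal I(r,t)} .
\end{equation}
The function $\mathcal I$ is the first-order kernel of Ref.~\cite{TCC}. Equation~(\ref{exp}) shows that it exponentiates exactly and that the ratio $G(r,t)/G(r,0)$ is independent of temperature. The mechanism is that of quasi-free semigroups with Poisson noise \cite{Holevo}. A different exponentiation, based on a quasi-static approximation, was used in Ref.~\cite{Pan}.

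Equation~(\ref{exp}) is not an artifact of unitary jump operators. In Sec.~IV of the SM we treat the fermionic Luttinger model \cite{Mattis} on a ring, with true fermion loss from the top $M$ levels of each spin-$\dn$ Fermi sea. We prove Eq.~(\ref{exp}) there, with the cutoff set by the interaction range, up to an error $O(M^{-1/2})$ at fixed $\Gamma$ and ring length.

\emph{Spin-charge separation in the response} --- At the shortest times, Eq.~(\ref{I}) gives $\mathcal I\simeq\mathcal I^st^3$ with
\begin{align}
\mathcal I^s=-\frac{\pi}{6\alpha}\frac{r^2}{r^2+4\alpha^2}\Big\{&\big[(1+4\eta_c)u_c-(1+4\eta_s)u_s\big]^2\nonumber\\
&+16(\bar\eta_cu_c-\bar\eta_su_s)^2\Big\}.\label{Is}
\end{align}
At large $r$ this is half of the piecewise-linear estimate in Ref.~\cite{TCC}. It depends on the cutoff, and for the lattice Eq.~(\ref{ks}) should be used instead.

The universal regime is $r,u_ct\gg\alpha$, where the fronts become sharp. For $r>0$ and $u_c\ge u_s$ we find (SM, Sec.~III)
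\begin{equation}\label{closed}
\dot{\mathcal I}(r,t)=\sum_vw_v\min(r,vt)+O\big(\alpha+\sqrt{\alpha\min(r,u_ct)}\big).
\end{equation}
The sum runs over the four relative speeds $2u_c$, $2u_s$ and $u_c\pm u_s$. The weights are
\begin{align}
w_{2u_a}&=-4\sin^2\pi\bar\eta_a+2is_a,\qquad a=c,s,\nonumber\\
w_{u_c+u_s}&=-4\sin^2\pi(\eta_c-\eta_s)+\Xi-2i(s_c+s_s),\nonumber\\
w_{u_c-u_s}&=-4\cos^2\pi(\eta_c-\eta_s)-\Xi-2i(s_c-s_s),\label{w}
\end{align}
where $s_a=\sin2\pi\eta_a$ and $\Xi=8\sin\pi\bar\eta_c\,\sin\pi\bar\eta_s\,\cos\pi(\bar\eta_c-\bar\eta_s)$. For $u_s>u_c$ one exchanges the labels $c,s$ and takes the complex conjugate. Three consequences follow.

(i) The crossover passes through $t^3$, $t^2$ and $t$. In the window $\alpha\ll u_ct<r/2$ the decay of $G$ is Gaussian and independent of $r$. For $K_s=1$,
\begin{equation}
\mathcal I\simeq-2t^2\big[u_c-u_s+2u_s\sin^2\pi\eta_c+2u_c\sin^2\pi\bar\eta_c\big].
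\end{equation}

(ii) The rate $\partial_t\ln G$ is piecewise linear, with kinks at $t=r/v$. Their positions give $u_c$ and $u_s$ without knowledge of $\alpha$ or $\Gamma$. At $t=r/2u_a$, the slope of the real part jumps by $8\Gamma u_a\sin^2\pi\bar\eta_a$. Since $\bar\eta_a^2=\eta_a(\eta_a+\frac12)$, this determines $\eta_c$ and $\eta_s$ separately, provided the four speeds are distinct and $|\bar\eta_a|<\frac12$. A power-law fit in $r$ gives only their sum.

(iii) After the last kink, the decay per lost atom and unit distance is a pure number,
\begin{equation}
Q\equiv-\frac1{2r}\frac{\partial\ln|G|}{\partial n_{\rm lost}}=-\frac14\sum_{v>0}{\rm Re}\,w_v .
\end{equation}
The term $v=u_c-u_s$ contributes only if the velocities differ. Summing Eq.~(\ref{w}) gives
\begin{equation}\label{Q}
Q=\begin{cases}
1+\sin^2\pi\bar\eta_c+\sin^2\pi\bar\eta_s, & u_c\ne u_s,\\[2pt]
\sin^2\pi(\eta_c-\eta_s)+\sin^2\pi(\bar\eta_c-\bar\eta_s), & u_c=u_s .
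\end{cases}
\end{equation}

The repulsive Hubbard range is $K_s=1$ and $\frac12\le K_c\le1$ \cite{Schulz}, so that $\eta_c\le\frac1{16}$ and $\bar\eta_c\le\frac3{16}$. In this range the two cases of Eq.~(\ref{Q}) are separated by a gap:
\begin{equation}
Q\ge1\ \text{ if }u_c\neq u_s,\qquad Q<0.35\ \text{ if }u_c=u_s .
\end{equation}
In the first case $Q=1+\sin^2[\pi(K_c^{-1}-K_c)/8]$ also determines $K_c$. In the second case both the $t^3$ and the $t$ coefficient are still nonzero when $K_c<1$, although spin and charge travel together.

The unit term in Eq.~(\ref{Q}) has a simple origin. At weak coupling the holon and the spinon imprint opposite phase steps $\pm\pi$ on the spin-$\up$ field. The steps cancel if they move together. Otherwise each reverses the sign of $G$ while it lies between the two measured points. Weakening the interaction only delays this effect, until the time $r/|u_c-u_s|$. Related dephasing by fractionalized pulses is known in quantum wires and Hall edges \cite{LeHur,GGM}.

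\emph{Summary and Outlook} --- For the Hubbard model we have determined the cubic off-diagonal response exactly, together with its Fermi-edge amplitude. For the Luttinger liquid we have obtained the response to all orders in the loss and at all temperatures. Its kinks measure the velocities and anomalous dimensions, and the number $Q$ decides whether spin and charge separate.

The two parts have different scope. Equations~(\ref{lattice})--(\ref{ratio}) are lattice theorems. Equations~(\ref{exp})--(\ref{Q}) hold for the Luttinger model, which omits band curvature and backscattering and describes loss near the Fermi points. We have not shown that they hold for the Hubbard chain when atoms are removed from the whole band. The long-time coefficient in that case remains open.

\onecolumngrid
\bigskip
\begin{center}{\bf Supplemental Material}\end{center}
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}

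\noindent{\bf I. Proof of Eqs.~(\ref{lattice}) and (\ref{E})}\medskip

Write $\mathcal DX=\gamma\sum_m(c^\dagger_{m\dn}[X,c_{m\dn}]+[c^\dagger_{m\dn},X]c_{m\dn})$. On a normal-ordered monomial with $p$ spin-$\dn$ pairs, each of the two sums gives $-pX$. This is the rule used in the text. Commutation with $T$ preserves $p$.

Let $y$ and $x_p$ be the expectations of $Y$ and $X_p$ at time $t$, and let $z_p=\av{i[H,X_p]}_t$. Equation~(\ref{chain}) gives exactly
\begin{equation}\label{S1}
\dot{\mathcal W}=y,\qquad \dot y=-2\gamma y+x_1+x_2,\qquad \dot x_p=-2p\gamma x_p+z_p .
\end{equation}
Stationarity fixes $y(0)=z_p(0)=0$ and $x_2(0)=-x_1(0)=2U^2\mathcal C$. Without the sources $z_p$, the solution is
\begin{equation}
y=2U^2\mathcal C\,e^{-2\gamma t}\Big[\frac{1-e^{-2\gamma t}}{2\gamma}-t\Big].
\end{equation}
Its time integral is the first term of Eq.~(\ref{lattice}).

It remains to bound the sources. In this section $C$ depends only on $d$. By the Leibniz rule, commutation with $H$ maps an operator $c^\dagger_{a\dn}Oc_{b\dn}$ to a sum of operators of the same form. Hence $i[H,X_p]$ is the translation average of at most $C$ such terms, each supported on at most $C$ sites and with $\|O\|\le C\Omega^3$. The Cauchy--Schwarz inequality and $\av{n_{a\dn}}_t\le e^{-2\gamma t}$ give $|z_p|\le C\Omega^3e^{-2\gamma t}$. One more application of the generator gives $|\dot z_p|\le C\Omega^3(\Omega+\gamma)$.

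Use the derivative bound for $\gamma t\le1$, together with $z_p(0)=0$, and the exponential bound for $\gamma t\geq1$. Then
\begin{equation}
|z_p(t)|\le B\,t\,e^{-2\gamma t},\qquad B=C\Omega^3(\Omega+\gamma).
\end{equation}
By Eq.~(\ref{S1}), the sources change each $x_p$ by at most $Bt^2e^{-2\gamma t}/2$, and $y$ by at most $Bt^3e^{-2\gamma t}/3$. Integrating once more proves Eq.~(\ref{E}). The $t^3$ Taylor coefficient is linear in $\gamma$, so it is also that of the first-order response.

\bigskip\noindent{\bf II. Proof of Eq.~(\ref{edge})}\medskip

We set $J=1$ and drop the spin label $\up$. Define measures $A_x$ by $\av{\{c_x(t),c_0^\dagger\}}=\int e^{-i\omega t}A_x(d\omega)$, where the evolution is with $H$. In equilibrium the measure of $\av{c_0^\dagger c_x(t)}$ is $f(\omega)A_x(d\omega)$. For a ground state this holds away from $\omega=0$, with $f=\theta(-\omega)$, and that is all we need. Set $m_p(x)=\int\omega^pf(\omega)A_x(d\omega)$ for $p=1,2$. As an identity between Fourier series, Eq.~(\ref{sumrule}) is the first line of Eq.~(\ref{edge}) with
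\begin{equation}
R(k)=\tfrac23\big[U^2n_2+2\xi_km_1(k)-m_2(k)\big].
\end{equation}
It suffices to show that $m_1(k)$ and $m_2(k)$ are bounded and have the stated modulus of continuity. Like Hastings \cite{Hastings}, we write equilibrium correlators as time integrals of an anticommutator.

\emph{Time representation.} Let $F(\omega)=\omega f(\omega)$. Then $|F|\le|\omega|$, and $F'$ depends only on $\beta\omega$. Thus $F'$ and its total variation are bounded uniformly in $\beta$, including $\beta=\infty$. The functions $g_p=\omega^{p-1}F/(1+\omega^2)^2$ therefore have uniformly bounded $L^1$ norm, and their derivatives have uniformly bounded variation. Hence $g_p(\omega)=\int dt\,\tilde g_p(t)e^{-i\omega t}$ with $|\tilde g_p(t)|\le C/(1+t^2)$.

Define the local odd operator $B_x=(1+{\rm ad}_H^2)^2c_x$, where ${\rm ad}_H=[H,\cdot\,]$. Then
\begin{equation}\label{mp}
m_p(k)=\int dt\,\tilde g_p(t)\,b_k(t),\qquad b_k(t)=\sum_xe^{-ikx}\av{\{B_x(t),c_0^\dagger\}} .
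\end{equation}

\emph{Bound for real $k$.} Let $B_k$ and $c_k$ be normalized Fourier sums over a large box. Then $b_k(t)$ is the limit of $\av{\{B_k(t),c_k^\dagger\}}$. The Cauchy--Schwarz inequality for the positive form $\av{\{X,Y^\dagger\}}$ bounds this by $\av{\{B_k,B_k^\dagger\}}^{1/2}$. Only finitely many $\{B_x,B_0^\dagger\}$ are nonzero, so $|b_k(t)|\le C$ for all $t$.

\emph{Bound on the gradient.} The Lieb--Robinson bound for finite-range lattice fermions \cite{NSY} states that $\|\{B_x(t),c_0^\dagger\}\|\le Ce^{v|t|-|x|}$ for some finite $v$. Continue one component $k_a$ into the strip $|{\rm Im}\,k_a|\le\frac12$. There $b_k(t)$ is analytic and bounded by $Ce^{v|t|}$. Combining this with the bound on the real axis, the three-lines theorem gives $|b_k(t)|\le Ce^{2v|t||{\rm Im}\,k_a|}$. Cauchy's estimate on a circle of radius $1/(2+2|t|)$ then gives $|\partial_{k_a}b_k(t)|\le C(1+|t|)$ for real $k$.

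With $\delta=|k-k'|$, Eq.~(\ref{mp}) now yields $|m_p(k)|\le C$ and
\begin{equation}
|m_p(k)-m_p(k')|\le C\int dt\,\frac{\min\{1,\delta(1+|t|)\}}{1+t^2}\le C'\delta\ln(2+\delta^{-1}).
\end{equation}
This proves Eq.~(\ref{edge}). Equation~(\ref{ratio}) follows because $\xi_k^2$ is smooth and $0\le n_k\le1$.

\bigskip\noindent{\bf III. Evaluation of the kernel}\medskip

\emph{Phases.} The eigenfields $\varphi_{a\pm}=\sqrt{K_a}\,\theta_a\mp\phi_a/\sqrt{K_a}$ of $H^{\rm B}$ satisfy \cite{Giamarchi}
\begin{equation}\label{comm}
[\varphi_{a\pm}(z,\tau),\varphi_{a\pm}(0,0)]=\pm2i\,S(z\mp u_a\tau),\qquad S(z)=\tan^{-1}(z/\alpha).
\end{equation}
Different eigenfields commute up to constants, which drop out of $D_\varsigma$. We have $\theta_a-\varsigma\phi_a=\lambda_a^+\varphi_{a,\varsigma}+\lambda_a^-\varphi_{a,-\varsigma}$, with $\lambda^\pm_a=(K_a^{-1/2}\pm K_a^{1/2})/2$. These coefficients obey
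\[
(\lambda_a^+)^2=1+2\eta_a,\qquad(\lambda_a^-)^2=2\eta_a,\qquad\lambda_a^+\lambda_a^-=2\bar\eta_a .
\]
The spin fields enter $\Phi_{\varsigma\up}$ and $\Phi_{\varsigma\dn}$ with opposite signs. Hence $[\Phi_{+\up}(z,\tau),\Phi_{\varsigma\dn}(0,0)]=i\Theta_\varsigma(z,\tau)$, with the steps in Eq.~(\ref{steps}). Since $X(\tau)\propto e^{-i[\Phi_{+\up}(r,\tau)-\Phi_{+\up}(0,\tau)]}$, Eq.~(\ref{kick}) follows. Both sets of steps sum to zero, so $\Theta_\varsigma=O(z^{-2})$ and $\int D_\varsigma\,dz=0$.

\emph{Short times.} To leading order, $\Theta_\varsigma=-(\tau/\pi)\,h(z)\sum_j\Delta_j^\varsigma v_j$, where $h=\alpha/(z^2+\alpha^2)$, and $\dot{\mathcal I}=-\frac12\sum_\varsigma\int D_\varsigma^2\,dz$. Equation~(\ref{Is}) follows from
\[
\int dz\,[h(z+r)-h(z)]^2=\frac{\pi}{\alpha}\,\frac{r^2}{r^2+4\alpha^2}.
\]

\emph{Sharp fronts.} For $\alpha\to0$, the function $g=e^{i\Theta_\varsigma}$ is piecewise constant and equals $1$ outside the light cone. Let $d_j$ be its jump at $z=v_j\tau$. The contribution of this branch to $\dot{\mathcal I}$ is $I(r)=\int dz\,[g(z+r)\bar g(z)-1]$. It satisfies
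\[
I''(r)=-\sum_{j,l}d_j\bar d_l\,\delta\big(r-(v_j-v_l)\tau\big),\qquad I(0)=0,\qquad I'(\infty)=0 .
\]
For $r>0$ the solution is
\begin{equation}
I(r)=\sum_{j>l}d_j\bar d_l\,\min\{r,(v_j-v_l)\tau\}.
\end{equation}
Put $a=e^{-2\pi i\eta_c}$, $b=e^{2\pi i\eta_s}$, $p=e^{-2\pi i\bar\eta_c}$ and $q=e^{2\pi i\bar\eta_s}$. From left to right, $g$ takes the values $1,a,ab,-a,1$ for $\varsigma=+$, and $1,p,pq,p,1$ for $\varsigma=-$. Adding the two branches gives
\begin{align}
(j,l)=(4,1):&\quad w_{2u_c}=\bar a-a-|1-p|^2,\nonumber\\
(3,2):&\quad w_{2u_s}=b-\bar b-|1-q|^2,\nonumber\\
(4,2),(3,1):&\quad w_{u_c+u_s}=(1+\bar a)(\bar b-1)-(1+b)(1-a)+\Xi,\nonumber\\
(4,3),(2,1):&\quad w_{u_c-u_s}=-(1+\bar a)(1+\bar b)+(b-1)(1-a)-\Xi,
\end{align}
with $\Xi=2\,{\rm Re}[(p-1)(q-1)]$. These are Eq.~(\ref{w}). The second case of Eq.~(\ref{Q}) uses the identity $\sin^2x+\sin^2y-2\sin x\sin y\cos(x-y)=\sin^2(x-y)$.

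\emph{Cutoff error.} Let $S_0$ and $D_0$ be the sharp limits of $S$ and $D=D_\varsigma$. We have $\|S-S_0\|_2^2\le C\alpha$, and hence $\|D-D_0\|_2^2\le C\alpha$. The function $D_0$ is bounded and its support has measure at most $4\min(r,u_c\tau)$. Both $D$ and $D_0$ integrate to zero, so in Eq.~(\ref{I}) we may replace $e^{iD}-1$ by $e^{iD}-1-iD$. The derivative of this expression with respect to $D$ has modulus at most $|D|$. The two integrals therefore differ by at most
\begin{equation}
\big(\|D_0\|_2+\|D-D_0\|_2\big)\|D-D_0\|_2\le C\big[\sqrt{\alpha\min(r,u_c\tau)}+\alpha\big],
\end{equation}
where $C$ depends only on $K_c$ and $K_s$. This completes the proof of Eq.~(\ref{closed}).

\bigskip\noindent{\bf IV. Loss of true fermions}\medskip

Consider the Luttinger model on an antiperiodic ring of length $L$. Its kinetic energy $H_0\ge0$ is that of four linear branches with filled Dirac seas. The interaction is quadratic in the branch densities with $0<|q|\le1/\alpha$, and gives these modes the parameters $u_{c,s},K_{c,s}>0$ \cite{Mattis,Haldane}. The jump operators are $\sqrt{2\gamma}\,c_{k\varsigma\dn}$, with $k$ among the $M$ highest levels of each sea. The initial state is a Gibbs or ground state.

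We let $M\to\infty$ at fixed $\Gamma=2\gamma M/L$. Below, constants may depend on $t$, $L$, the temperature and all other fixed parameters, but not on $M$. We prove that
\begin{equation}\label{ferm}
G(r,t)=G(r,0)\big[e^{\Gamma\mathcal I(r,t)}+O(M^{-1/2})\big],
\end{equation}
where $\mathcal I$ is built from $S(z)=(2\pi/L)\sum_{0<q\le1/\alpha}q^{-1}\sin qz$ in place of $\tan^{-1}(z/\alpha)$.

This change of cutoff does not affect Eq.~(\ref{closed}) when $L>r+2u_ct$. Parseval's identity again gives $\|S-S_0\|_2^2\le C\alpha$, uniformly in $L$. The limit is $S_0=\frac\pi2{\rm sgn}\,z-\pi z/L$ for $|z|<L$, and its linear term cancels in $D_0$ because the steps sum to zero.

\emph{Reduction to a unitary.} By the bosonization identity \cite{Haldane}, $\psi^\dagger_{+\up}(r)\psi_{+\up}(0)=ZX$. The factor $X=e^{-i[\Phi_{+\up}(r)-\Phi_{+\up}(0)]}$ contains only the modes $0<|q|\le1/\alpha$ and is unitary. The factor $Z$ contains only the higher spin-$\up$ modes and a spin-$\up$ particle number. These degrees of freedom are stationary and decoupled from the rest, so $G(r,t)=\av Z\av X_t$. Also $\av X_0\neq0$, since the initial state of the low modes is Gaussian. As in Sec.~III,
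\[
\psi^\dagger_{\varsigma\dn}(z)X(\tau)=e^{iD_\varsigma(z,\tau)}X(\tau)\psi^\dagger_{\varsigma\dn}(z).
\]

\emph{Action of the dissipator.} In the one-particle space of the branch $(\varsigma,\dn)$, let $\Pi$ project on the sea and $P\le\Pi$ on the lossy levels. Let $\mathsf m$ be multiplication by $e^{iD_\varsigma}$. Moving $X(\tau)$ to the left gives the exact identity
\begin{equation}
\mathcal DX(\tau)=\gamma X(\tau)\sum_\varsigma\hat{\mathsf A}_\varsigma,\qquad
\mathsf A=2\mathsf mP-P-\mathsf mP\mathsf m^\dagger ,
\end{equation}
where $\hat{\mathsf A}=\sum_{kk'}\mathsf A_{kk'}c_k^\dagger c_{k'}$.

The phase $D_\varsigma$ is a trigonometric polynomial with bounded coefficients, so the Hilbert--Schmidt norm $\|[\mathsf m,\Pi]\|_2$ is bounded. Consequently $\|\mathsf A\|\le4$ and $\|[\mathsf A,\Pi]\|_2\le C$. The expectation of $\hat{\mathsf A}$ in the sea is
\begin{equation}
{\rm tr}(\mathsf A\Pi)=\frac{2M}{L}\int dz\,(e^{iD_\varsigma}-1)+\|(1-\Pi)\mathsf mP\|_2^2 ,
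\end{equation}
and the last term is $O(1)$.

Let $\mathcal N$ count particles and holes relative to the sea. We use the standard bounds on the normal-ordered part of $\hat{\mathsf A}$ \cite{Carey}. On any vector $\Psi$, its number-conserving terms have norm at most $\|\mathsf A\|\,\|\mathcal N\Psi\|$. Its pair-creation and pair-annihilation terms each have norm at most $\|[\mathsf A,\Pi]\|_2\,\|(\mathcal N+2)^{1/2}\Psi\|$. The Pauli principle gives $\mathcal N^2\le CH_0$. Since $X(\tau)$ is unitary, we obtain
\begin{equation}\label{defect}
\big|\av{[\mathcal D-\Gamma\dot{\mathcal I}(r,\tau)]X(\tau)}_s\big|\le C\gamma\,\av{1+H_0}_s^{1/2}.
\end{equation}

\emph{Energy bound.} Let $E_0$ be the ground-state energy. The finitely many interacting modes have a positive definite quadratic form, so $1+H_0$ and $1+H-E_0$ bound each other up to constants. Each low-mode density obeys $\|\rho(q)\Psi\|\le C\|(1+H_0)^{1/2}\Psi\|$.

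For a lossy level, $[H,c_k]$ is the sum of a kinetic term of norm at most $CM$ and finitely many products of such a density with one fermion operator. The jumps therefore preserve finite energy, and
\[
|\av{c_k^\dagger[H,c_k]}|\le C\big(M+\av{1+H_0}^{1/2}\big).
\]
There are $2M$ lossy levels and $\gamma M$ is fixed, so
\[
\partial_s\av H_s\le C\big(M+\av{1+H-E_0}_s^{1/2}\big).
\]
Gr\"onwall's inequality gives $\av{H_0}_s\le CM$ for $s\le t$. The right side of Eq.~(\ref{defect}) is then $O(\gamma M^{1/2})=O(M^{-1/2})$.

Finally, ${\rm Re}\,\mathcal I\le0$, so Eq.~(\ref{defect}) bounds the $s$ derivative of $e^{\Gamma\mathcal I(r,t-s)}\av{X(t-s)}_s$. Integrating from $s=0$ to $t$ proves Eq.~(\ref{ferm}).

\end{document}
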